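# Exact threshold effects in open-string theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute the gauge couplings of the $U(16)\times U(16)$ type-I orientifold on $T^2\times T^4/Z_2$ to all orders in D1- and D5-instantons, with Wilson lines in both factors. Using the F-theory dual and mirror symmetry, we reduce them to a single series of elliptic integrals. Its first term is the threshold of Bachas and Fabre. The one-instanton terms are obtained in closed form.

## 1. Introduction

The one-loop gauge couplings of type-I theory on $T^2\times T^4/Z_2$ were computed by Bachas and Fabre [1], for the $U(16)\times U(16)$ model of refs. [2]. They found a finite answer given by six-dimensional field theory, and left open its dependence on the Ramond-Ramond two-form on $T^2$. This dependence comes from D1-instantons wrapping the two-torus. There are also D5-instantons wrapping the whole compact space.

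The perturbative result has since been completed to a prepotential [3] and extended to both sets of Wilson lines [4]. D1-instantons have been summed using heterotic duals [5,6,7], and checked by localization [6]. These calculations require the five-branes to be separated or dissolved, so that their non-abelian gauge group is lost, and they omit D5-instantons. The latter are included in the type-IIA dual of the completely Higgsed model [8], used recently in this context in ref. [9], but that model has no Wilson lines. To our knowledge, the instanton corrections have not been computed for the model of ref. [1] itself.

We compute them here. Our results are the following:

*(a)* the exact gauge couplings, as functions of all 33 vector moduli, are given by one convergent series, eqs. (3.2) and (3.10);

*(b)* the first term of this series is the threshold of ref. [1], including its normalization;

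*(c)* the instanton terms of every order, mixed D1-D5 terms included, follow from the residue formula (5.3), and at first order they are given by the theta-function expression (5.8).

We assume the standard duality of this orientifold with F-theory [10], and mirror symmetry [11], in the form stated in section 2. Everything else is derived below.

The idea is simple. The usual method [8] expands the periods of the mirror in 33 variables around a point of large complex structure. Only two of these variables count instantons. The other 31 describe an elliptic curve with two sets of marked points [12], and can be treated exactly. Our expansion in derivatives is modelled on the one used for Seiberg-Witten curves in ref. [13].

Section 2 collects standard material on the model and its dual. In section 3 we calculate the periods, in section 4 we extract the one-loop threshold, and in section 5 the instanton corrections. The toric identification of the mirror is given in the appendix.

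## 2. The model and its mirror

The two $U(1)$ factors become massive by absorbing two of the twenty neutral hypermultiplets [14]. This leaves the gauge group $SU(16)\times SU(16)$ with hypermultiplets

$$2\,(120,1)+2\,(1,120)+(16,\overline{16})+18\,(1,1). \tag{2.1}$$

The vector moduli in four dimensions are the complexified nine-brane and five-brane couplings $S$ and $T$, the complex structure $U$ of $T^2$, and the respective Wilson lines $a_i$ and $b_j$, with $\sum a_i=\sum b_j=0$. The two-form mentioned above is ${\rm Re}\,T$. Adding instantons to the perturbative prepotential [3], we write

$$F=STU-\frac S2\sum a_i^2-\frac T2\sum b_j^2+F_{\rm loop}(U,a,b)+\sum_{(m,n)\ne(0,0)}\frac{e^{2\pi i(mT+nS)}}{(2\pi i)^3}\,N_{mn}(U,a,b), \tag{2.2}$$

with $m,n\geq0$. The nine-brane gauge kinetic function is $\tau_{ij}=-\partial^2F/\partial a_i\partial a_j$, understood to act on traceless field strengths. We denote first derivatives of $F$ by subscripts. We work modulo real quadratic polynomials in $F$, which are constant theta angles.

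The model is dual to F-theory on an elliptic threefold over $P^1\times P^1$ [10], and hence on $T^2$ to type-IIA theory on its resolution. As shown in the appendix, the mirror is birational to

$$u+u'+v+v'=W,\qquad uu'=P,\qquad vv'=Q, \tag{2.3}$$

where

$$\begin{aligned}&W=f(x)-y^2,&& f=4x^3-g_2x-g_3,\\ &P=P_0(x)+yP_1(x),&& Q=Q_0(x)+yQ_1(x).\end{aligned} \tag{2.4}$$

The polynomials $P_0,Q_0$ have degree eight, and $P_1,Q_1$ have degree six. The holomorphic three-form is

$$\Omega={\rm Res}\ \frac{dx\,dy\,du\,dv}{uv\,(W-u-P/u-v-Q/v)} . \tag{2.5}$$

Its periods are birational invariants, so we may integrate it over compact cycles in the smooth part of (2.3).

The dictionary is that of refs. [12]. Parametrize the curve $W=0$ by $x=\wp(z)$, $y=\wp'(z)$, with periods $\omega_A,\omega_B$. Weak coupling is the limit $P,Q\to0$, the overall scales of $P$ and $Q$ being proportional to $e^{2\pi iT}$ and $e^{2\pi iS}$. In this limit $U=\omega_B/\omega_A$, the sixteen zeros of $P$ on the curve are at $z_i=\omega_Aa_i$, and those of $Q$ are at $\omega_Ab_j$.

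Our duality assumption is that, with this dictionary, the periods of $\Omega$ are real linear combinations of

$$X^0\times\Big(1,\ \ t^I,\ \ F_I,\ \ 2F-t^IF_I\Big),\qquad t^I=(S,T,U,a,b), \tag{2.6}$$

where $X^0$ is the period that reduces to $\omega_A$.

By the perturbative part of a function we mean its terms of instanton number zero. The perturbative parts of (2.6) are linearly independent, as one sees by examining in turn the coefficients of $ST$, $S$, $T$ and $1$. *A period is therefore fixed by its perturbative part.*

## 3. Periods

Let $\gamma$ be one of the cycles $A,B$ of the elliptic curve, or a path $(ij)$ from $z_j$ to $z_i$. We set

$$\langle R\rangle_\gamma=\int_\gamma R\,\frac{dx}{y},\qquad \partial=-\frac{\partial}{\partial g_3},$$

the derivative being taken at fixed $g_2$ and fixed coefficients of $P$ and $Q$.

It is enough to work in a real domain of parameters and then continue analytically. Take $f$ with three real roots. Then $\gamma$ is part or all of the boundary of a region $D$, chosen as follows.

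- For $\gamma=A$, $D$ is the interior of the real oval $W=0$, and $P,Q$ are close to positive constants on it. Their zeros are then near $z=0$.
- The case $\gamma=B$ reduces to the previous one under $x\to-x$, $y\to iy$, which reverses the signs of $W$ and $g_3$.
- For $\gamma=(ij)$, $Q$ is as before and $P$ is close to a positive multiple of $y-{\rm const}$. The region $D$ is the cap $W>0$, $P>0$ at the top of the oval.

We define derivatives of complex order by

$$\partial^{s}\langle R\rangle_\gamma=\frac{2}{\Gamma(-s)}\int_D R\;W^{-1-s}\,dx\,dy . \tag{3.1}$$

Since $dx\wedge dy=dW\wedge dx/2y$, and a level set of $W$ is the curve with $g_3$ replaced by $g_3+W$, this is a Riemann-Liouville integral. It continues to an entire function of $s$, equal to the ordinary derivative at $s=0,1,2,\dots$ Our basic series is

$$\Pi_\gamma(\rho,\sigma)=\sum_{m,n\ge0}\frac{\partial^{\,2(m+n+\rho+\sigma)}\,\langle P^{m+\rho}Q^{n+\sigma}\rangle_\gamma}{\Gamma(1+m+\rho)^2\ \Gamma(1+n+\sigma)^2}. \tag{3.2}$$

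When the arguments are omitted, $\Pi_\gamma$ and its derivatives are evaluated at $\rho=\sigma=0$. We will show that $\Pi_\gamma$ and $\partial_\sigma\Pi_\gamma/2\pi i$ are periods over integral cycles, in a common normalization.

Consider first $\Pi_\gamma$. Choose coordinates $(W,\zeta)$ near $\gamma$, and write $dx\wedge dy=H\,dW\wedge d\zeta$. For an open path we place the two branches of $P=0$ at $\zeta=0$ and $\zeta=1$. Then

$$\partial^k\langle R\rangle_\gamma=2\int d\zeta\,(-\partial_W)^k(RH)\Big|_{W=0}.$$

Put $u=\sqrt P\,e^{i\phi}$ and $v=\sqrt Q\,e^{i\phi'}$. Equation (2.3) becomes

$$W=\xi,\qquad \xi\equiv2\sqrt P\cos\phi+2\sqrt Q\cos\phi',$$

which has one small root $W$ for each $(\zeta,\phi,\phi')$. These roots sweep out a three-cycle. It is closed even for an open path, because the $u$-circle shrinks at the endpoints. Denoting the angular average by a bar, its period is $\frac12(2\pi i)^2$ times

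$$2\int d\zeta\ \overline{{\rm Res}_W\frac{H}{W-\xi}}=2\int d\zeta\sum_k\frac{1}{k!}\,\partial_W^k\big(H\,\overline{\xi^k}\big)\Big|_{W=0}=\Pi_\gamma . \tag{3.3}$$

We used $\overline{\xi^k}=k!\sum_{2m+2n=k}P^mQ^n/(m!\,n!)^2$.

The second cycle is the compact component, lying over a neighbourhood of $D$, of the real locus $u'=\bar u$, $v,v'>0$. Replace $Q$ by $\epsilon Q$, and now let $\xi=2\sqrt P\cos\phi$. The two roots $v$ contribute equally, and the period is $2\pi iJ(\epsilon)$ with

$$J(\epsilon)=2\ \overline{\int\frac{dx\,dy}{\sqrt{(W-\xi)^2-4\epsilon Q}}}\ . \tag{3.4}$$

The integral runs over $P>0$, $W-\xi>2\sqrt{\epsilon Q}$. For ${\rm Re}\,\sigma<0$, the beta integral and the duplication formula give

$$\begin{aligned}\int_0^\infty\frac{d\epsilon}{\epsilon^{1+\sigma}}\,J(\epsilon)&=\frac{\Gamma(-\sigma)^2}{\Gamma(-2\sigma)}\ \overline{\int Q^\sigma\,(W-\xi)_+^{-1-2\sigma}\,dx\,dy}\\ &=\frac{\Gamma(-\sigma)^2}{2}\sum_m\frac{\partial^{2m+2\sigma}\langle P^mQ^\sigma\rangle_\gamma}{m!^2}.\end{aligned} \tag{3.5}$$

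The second line is the Taylor expansion in the scale of $\xi$. The dependence on this scale is analytic for every $\sigma$, as one sees by using $(W-\xi,\zeta)$ as coordinates near $\gamma$.

Being a period, $J$ has a convergent expansion in powers and logarithms of $\epsilon$ [15]. The terms of such an expansion are minus the residues of $\epsilon^\sigma$ times the Mellin transform. Here the poles come from

$$\Gamma(-\sigma)^2=\frac{\pi^2}{\sin^2\pi\sigma\ \,\Gamma(1+\sigma)^2},$$

and summing over $\sigma=0,1,2,\dots$ gives

$$J(1)=-\tfrac12\,\partial_\sigma\Pi_\gamma . \tag{3.6}$$

This proves the claim. Both series converge for small $P$ and $Q$, by Cauchy's estimates for the derivatives in $W$.

To identify these periods we need their $m=n=0$ terms. Integrate (3.1) over $y$ from $y_0$ to $Y=\sqrt f$. Subtracting the value of $(Y+y)^{-1-s}$ at the upper endpoint, one finds

$$\frac{2}{\Gamma(-s)}\int_{y_0}^{Y}\frac{dy}{(Y^2-y^2)^{1+s}}=\frac1Y\Big[1+s\Big(\log\frac{Y+y_0}{Y-y_0}-\log4Y^2-\gamma_E\Big)+O(s^2)\Big]. \tag{3.7}$$

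For each half of the oval $y_0=0$. For the cap $y_0=-P_0/P_1$, so that $(Y+y_0)/(Y-y_0)=-P(-z)/P(z)$. Euler's constant cancels against the derivative of the gamma functions in (3.2).

Rescale the variables so that $\omega_A=1$. Using $y=-\theta_1'(0)^3\theta_1(2z)/\theta_1(z)^4$, we may parametrize the two polynomials on the curve as

$$\hat P\equiv\frac{P}{16y^4}=e^{2\pi iT}\,\frac{\prod_i\theta_1(z-a_i)}{\eta^{12}\,\theta_1(2z)^4},\qquad \hat Q\equiv\frac{Q}{16y^4}=e^{2\pi iS}\,\frac{\prod_j\theta_1(z-b_j)}{\eta^{12}\,\theta_1(2z)^4}. \tag{3.8}$$

Our conventions are $\theta_1'(0)=2\pi\eta^3$ and $q=e^{2\pi iU}$. The parameters in (3.8) are bare ones. We will see that they agree with the special coordinates up to instanton corrections. At the half-periods $z=0,\frac12,\frac{1+U}2,\frac U2$ the same expressions hold in the local coordinate, with $\theta_1$ in the numerator replaced by $\theta_1,\theta_2,\theta_3,\theta_4$ respectively.

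The perturbative parts are now

$$\begin{aligned}\partial_\sigma\Pi_A&\simeq\oint_A dz\,\log\hat Q=2\pi i\,(S-U),\\ \partial_\sigma\Pi_B&\simeq\oint_B dz\,\log\hat Q=2\pi i\,\Big(SU-\tfrac12\sum b_j^2+1\Big),\\ \partial_\sigma\Pi_{ij}&\simeq\int_{a_j}^{a_i}dz\,\log\frac{\hat Q(z)\,\hat P(-z)^2}{\hat P(z)^2}.\end{aligned} \tag{3.9}$$

The first integral runs along the horizontal line through $U/2$, and follows from the product formulae for $\theta_4$ and $\theta_1$. The second is its modular transform. A change of branch of the logarithm adds a multiple of $\Pi_\gamma$.

We conclude that the exact special coordinates and the gradient of the prepotential are

$$\boxed{\begin{aligned}X^0&=\Pi_A, & U&=\frac{\Pi_B}{\Pi_A}, & a_i-a_j&=\frac{\Pi_{ij}}{\Pi_A},\\ S-U&=\frac{\partial_\sigma\Pi_A}{2\pi i\,\Pi_A},\quad & F_T+1&=\frac{\partial_\sigma\Pi_B}{2\pi i\,\Pi_A},\quad & F_{a_j}-F_{a_i}&=\frac{\partial_\sigma\Pi_{ij}}{2\pi i\,\Pi_A},\end{aligned}} \tag{3.10}$$

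together with the equations obtained by exchanging $(P,\rho,T,a)$ and $(Q,\sigma,S,b)$.

Indeed, the first line follows directly from the dictionary. For the second, let $S'$ be the quantity defined by its first equation. The perturbative part of $S'-S$ is independent of $S$ and $T$. By (2.6) it is linear in $U,a,b$, and by Weyl invariance it equals $cU+c'$. The perturbative part of $\partial_\sigma\Pi_B/2\pi i\Pi_A-F_T$ is then $cU^2+c'U+1$, which is compatible with (2.6) only if $c=0$. The real constant $c'$ is a choice of origin for ${\rm Re}\,S$. Finally, the perturbative part of the last ratio depends on $S$ and $T$ only through $S(a_i-a_j)$, which identifies it up to constant theta angles.

No information about $F_{\rm loop}$ was used in this argument.

## 4. One-loop thresholds

Let $\Lambda(z)=\int_0^z dz'\log(\theta_1(z')/\eta)$. The last integral in (3.9) equals $G_i-G_j$, where

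$$G_i=2\pi iS\,a_i+\sum_k\Lambda(a_i-b_k)+2\sum_{k\ne i}\big[\Lambda(a_i+a_k)-\Lambda(a_i-a_k)\big]. \tag{4.1}$$

The term $2\Lambda(2a_i)$ coming from $\hat P(-z)^2$ has cancelled against the factor $\theta_1(2z)^{-4}$ in $\hat Q$. Differentiating once more, we find

$$\tau_{ij}=S\,\delta_{ij}+\frac1{2\pi i}\sum_\lambda n_\lambda\,\frac{\partial\lambda}{\partial a_i}\frac{\partial\lambda}{\partial a_j}\,\log\frac{\theta_1(\lambda)}{\eta}+{\rm instantons}. \tag{4.2}$$

Here $n_\lambda=1$ for $\lambda=a_k-b_l$, while $n_\lambda=\pm2$ for $\lambda=a_k\pm a_l$ with $k<l$. These are the weights and multiplicities of the charged six-dimensional fields.

To compare with ref. [1], set $b=0$ in the one-loop term and use Kronecker's limit formula,

$$-\log\Big|\frac{\theta_1(\lambda)}{\eta}\Big|^2+\frac{2\pi({\rm Im}\,\lambda)^2}{U_2}=\frac{U_2}{\pi}\sum_{w\ne0}\frac{\cos(w\cdot\lambda)}{|w|^2}. \tag{4.3}$$

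The sum runs over $w\in Z+UZ$, with $U_2={\rm Im}\,U$ and holonomy $w\cdot\lambda=2\pi\,{\rm Im}(\bar w\lambda)/U_2$. The terms in $({\rm Im}\,\lambda)^2$ cancel in the sum over weights, because

$$2\,{\rm tr}_{120}X^4+16\,{\rm tr}_{16}X^4-{\rm tr}_{\rm adj}X^4=0$$

for traceless $X$. Expanding the cosines then gives

$$\begin{aligned}{\rm Im}\,\tau_{ij}^{\rm loop}=\sum_{w\neq0}\frac{U_2}{\pi^2|w|^2}\Big[&\cos(w\cdot a_i)\cos(w\cdot a_j)\\ &+\delta_{ij}\Big\{4\cos(w\cdot a_i)-\cos(2w\cdot a_i)-\sin(w\cdot a_i)\sum_k\sin(w\cdot a_k)\Big\}\Big].\end{aligned} \tag{4.4}$$

This is $4\pi$ times eq. (5.8) of ref. [1]. With ${\rm Im}\,S=4\pi/g^2$, it reproduces the free energy (5.6) of that paper, including its normalization.

## 5. Instanton corrections

All the $N_{mn}$ are contained in $F_S$ and $F_T$, which involve only closed cycles. By symmetry it is enough to compute $F_S$, using $\partial_\rho\Pi_A$ and $\partial_\rho\Pi_B$.

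Define on the elliptic curve

$$dZ=\sum_{m,n}\frac{\partial^{2m+2n}}{(m!\,n!)^2}\Big(P^mQ^n\,\frac{dx}{y}\Big), \tag{5.1}$$

where $\partial$ acts at fixed $x$, so that $\partial y=1/2y$. We use this series order by order. Its periods are $\Pi_A$ and $\Pi_B$. Its poles lie at the half-periods and have no residues. Let $Z_-$ be the part of $Z$ odd under $z\to-z$. The even part is polynomial in $x$ and has no periods.

On a closed cycle, odd powers of $y$ drop out of (3.1). For even powers the beta integral gives

$$\partial^s\langle x^ly^{2k}\rangle=\frac{\Gamma(k+\frac12)}{\Gamma(k+\frac12-s)}\,\big\langle x^ly^{2k}\,|y|^{-2s}\big\rangle .$$

Let $R^{mn}_k(x)$ be the coefficient of $y^{2k}$ in $P^mQ^n$, and let $\psi=\Gamma'/\Gamma$. Then $\partial_\rho\Pi_\gamma$ is, up to a constant multiple of $\Pi_\gamma$, the integral over $\gamma$ of

$$\begin{aligned}\sum_{m,n}\frac{\partial^{2m+2n}}{(m!\,n!)^2}\Big\{\Big[&P^mQ^n\big(\log P-2\psi(m+1)\big)+\sum_kR_k^{mn}y^{2k}\big(2\psi(k+\tfrac12)-4\log y\big)\Big]\frac{dx}y\Big\}\\ &\equiv\ \log P\;dZ-4\log y\;dZ_-+\chi .\end{aligned} \tag{5.2}$$

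This equation defines $\chi$, which is a rational differential at each order.

The contours must be specified, since the cycles pass through zeros of $y$. They are the sides of the period rectangle centred at $z=0$. Before applying the derivatives, we indent them periodically so that the cell contains the zeros

$$h_1=\omega_A/2,\qquad h_2=\omega_B/2,\qquad h_3=-h_1-h_2 .$$

Each side then passes its two zeros on opposite sides, so $\log y$ is periodic on the boundary, as is $\log P$. On each half of a side, $\log y$ differs from $\log|y|$ by a constant. The two halves contribute equally to the periods of $dZ_-$, so the difference is a multiple of $\Pi_\gamma$, as stated.

We now apply Riemann's bilinear identity to $dZ$ and (5.2), using $dZ_-$ in place of $dZ$ for the term in $\log y$. After integrating the logarithms by parts, we obtain

$$\boxed{F_S=TU-1-U-U^2+\frac1{\Pi_A^2}\sum{\rm Res}\Big[Z\chi-\frac12Z^2\,\frac{dP}P+2Z_-^2\,\frac{dy}y\Big],} \tag{5.3}$$

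where the sum runs over the $z_i$ and the four half-periods in the cell.

The polynomial in $U$ is fixed as follows. By (3.10), the bilinear identity determines $F_S-TU$ up to a quadratic polynomial in $U$ with constant coefficients. At lowest order $Z=z$, and the residues add up to

$$-\tfrac12\sum z_i^2+2\sum h_k^2=\omega_A^2\Big(-\tfrac12\sum a_i^2+1+U+U^2\Big).$$

Comparison with (2.2) gives (5.3). Together with the mirror map (3.10), this formula yields every $N_{mn}$ with $n>0$ in a finite number of steps. The others follow from $N_{mn}(a,b)=N_{nm}(b,a)$.

Let us evaluate the term of order $P^0Q^1$. Set

$$\hat Q_+(z)=\frac{\hat Q(z)+\hat Q(-z)}{2},\qquad K=\frac{yP_1}{P}=\frac12\Big(1-\frac{\hat P(-z)}{\hat P(z)}\Big).$$

We need the derivatives

$$\partial\Big(\frac Qy\Big)=-\frac{Q_0}{2y^3},\qquad \partial\log P=\frac K{2y^2},\qquad \partial^2\log P=-\frac{K+K^2}{4y^4}.$$

Those of $\log y$ are obtained by setting $K=1$. To this order $Z=z+\Phi$ with $\Phi$ odd, and $\chi=-\log16\;dZ+\chi_1$, where

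$$d\Phi=12\,\hat Q_+\,dz,\qquad \chi_1=\big[64\,\hat Q_+-8\,\hat Q_+K-4\,\hat Q\,(K+K^2)\big]dz . \tag{5.4}$$

Let $\Phi_h$ be the constant term of $\Phi$ at a half-period $h$. Since $\Phi$ is odd, $\Pi_A^2(1+U+U^2)=2\sum_k(h_k+\Phi_{h_k})^2$. Equation (5.3) thus becomes

$$\Pi_A^2\,(F_S-TU)=-\frac12\sum_i z_i^2-4\sum_kh_k\Phi_{h_k}+\sum{\rm Res}\ z\,\big(\chi_1-\Phi\,d\log\hat P\big). \tag{5.5}$$

At a zero $z_i$ the residue is

$$-\hat Q(z_i)\Big[\frac{\hat P(-z_i)}{\hat P'(z_i)}\Big]^2-z_i\delta_i,\qquad \delta_i=\Phi(z_i)-{\rm Res}_{z_i}\chi_1 . \tag{5.6}$$

The $\delta_i$ are the corrections to the open periods, $\Pi_{ij}=z_i-z_j+\delta_i-\delta_j$. To see this, let $d\Psi=Q\,dx/y$, write $\Psi(z_i)={\rm Res}_{z_i}\Psi\,d\log P$, apply $\partial^2$ and integrate by parts. Since $\sum z_i=0$, the terms $-z_i\delta_i$ complete $-\frac12\sum z_i^2$ to $-\frac12\Pi_A^2\sum a_i^2$, with $a_i$ the exact special coordinates.

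Near a half-period put $z=h+t$ and write

$$\hat P\propto t^{-4}e^{\alpha_1t+\alpha_2t^2/2+\alpha_3t^3/6+\dots},\qquad \hat Q=c_h\,t^{-4}e^{\beta_1t+\beta_2t^2/2+\dots}.$$

With $\kappa=\frac12(\beta_2+\beta_1^2)$ we have

$$\begin{aligned}\hat Q_+&=c_h\,(t^{-4}+\kappa\,t^{-2})+O(1),\\ \Phi&=\Phi_h-4c_h\,(t^{-3}+3\kappa\,t^{-1})+O(t),\\ K&=\alpha_1t-\alpha_1^2t^2+\big(\tfrac16\alpha_3+\tfrac23\alpha_1^3\big)t^3+O(t^4).\end{aligned}$$

The simple poles of $\chi_1$ and of $-\Phi\,d\log\hat P$ have coefficients $-c_h(2\alpha_3+12\kappa\alpha_1)$ and $4\Phi_h+c_h(2\alpha_3+12\kappa\alpha_1)$. Their sum cancels the second term of (5.5). The double poles contribute

$$c_h\big(64\kappa+8\alpha_1^2-4\alpha_1\beta_1\big)+c_h\big(4\alpha_2-48\kappa\big)=4c_h\big(\alpha_2+2\beta_2+2\alpha_1^2-\alpha_1\beta_1+2\beta_1^2\big). \tag{5.7}$$

It remains to insert (3.8). For the half-period $h^{(\nu)}$ at which $\theta_\nu$ vanishes, define

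$$\ell_\nu(a)=\sum_i\frac{\theta_\nu'(a_i)}{\theta_\nu(a_i)},\qquad p_\nu(a)=\sum_i\wp\big(a_i-h^{(\nu)}\big).$$

Then $\alpha_1=-\ell_\nu(a)$ and $\alpha_2=-p_\nu(a)$, the $\beta$'s are the same functions of $b$, and

$$c_h=e^{2\pi iS}\,\frac{\prod_j\theta_\nu(b_j)}{16\,(2\pi)^4\,\eta^{24}}.$$

By (2.2), the remaining residues add up to $(2\pi i)^{-2}e^{2\pi iS}N_{01}$. The one-instanton terms are therefore

$$\boxed{\begin{aligned}N_{01}(a,b)&=N_{10}(b,a)=\frac1{\eta^{18}}\sum_{i}\frac{\prod_j\theta_1(a_i-b_j)}{\theta_1(2a_i)^2}\prod_{k\ne i}\frac{\theta_1(a_i+a_k)^2}{\theta_1(a_i-a_k)^2}\\ &+\sum_{\nu=1}^4\frac{\prod_j\theta_\nu(b_j)}{16\pi^2\,\eta^{24}}\Big[p_\nu(a)+2p_\nu(b)-2\ell_\nu(a)^2+\ell_\nu(a)\ell_\nu(b)-2\ell_\nu(b)^2\Big].\end{aligned}} \tag{5.8}$$

In particular, the leading dependence of the nine-brane couplings on ${\rm Re}\,T$ is

$$\delta\tau_{ij}=-\frac{e^{2\pi iT}}{(2\pi i)^3}\,\frac{\partial^2N_{10}(a,b)}{\partial a_i\,\partial a_j}. \tag{5.9}$$

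We can check (5.8) in three ways.

First, no particle becomes massless when a single $a_i$ reaches a half-period, so there should be no pole there. Put $a_1=h+\varepsilon$ and $\alpha_1=-1/\varepsilon+\alpha$. The singular part of the first line of (5.8) is

$$16\pi^2c_h\,e^{-2\pi iS}\,\big[\varepsilon^{-2}+(\beta_1-4\alpha)\,\varepsilon^{-1}\big],$$

and that of the second line is its opposite. The first line is an elliptic version of the gauge-instanton sum proposed in ref. [16] for four-dimensional $SU(N)$ with two antisymmetric hypermultiplets.

Second, $N_{10}$ counts BPS states of the wrapped D1-string. For a perturbative heterotic string the corresponding function begins with $-2/q$, and its $q^0$ term counts massless hypermultiplets minus vector multiplets [17]. In (5.8) only $\nu=3,4$ contribute to these orders. Let $r=\pm q^{1/2}$ respectively, ${\cal A}_n=\sum_ie^{2\pi ina_i}$ and ${\cal B}_n=\sum_je^{2\pi inb_j}$. Then

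$$\begin{aligned}\textstyle\prod_j\theta_\nu(b_j)&=\exp\big[r({\cal B}_1+{\cal B}_{-1})-\tfrac12r^2({\cal B}_2+{\cal B}_{-2}+32)+\dots\big],\\ \ell_\nu(a)&=2\pi i\,r\,({\cal A}_1-{\cal A}_{-1})+\dots,\\ p_\nu(a)&=-\tfrac{16\pi^2}3E_2+4\pi^2\big[r({\cal A}_1+{\cal A}_{-1})-2r^2({\cal A}_2+{\cal A}_{-2})\big]+\dots,\end{aligned}$$

and we find

$$\begin{aligned}N_{10}=-\frac2q&+\Big[{\cal A}_1^2-{\cal A}_2+{\cal B}_1^2-{\cal B}_2+{\cal A}_1{\cal B}_{-1}+(a,b\to-a,-b)\Big]\\ &-2({\cal A}_1{\cal A}_{-1}-1)-2({\cal B}_1{\cal B}_{-1}-1)+2\,(18-4)+O(q).\end{aligned} \tag{5.10}$$

The $q^0$ term contains the hypermultiplets (2.1) and their conjugates, minus twice the two adjoints and the four closed-string vectors. This is the full massless spectrum, including the five-brane sector and the number of neutral hypermultiplets.

Third, lowering the degrees of $P$ and $Q$ describes Higgsed models. Take $P$ constant and $Q=c_0+c_1x$, which leaves a single $SU(2)$. Only the roots $e_k$ of $f$ contribute to (5.5), with $\alpha_1=\beta_1=0$ and $\alpha_2=-16e_k$. Let $\Delta=g_2^3-27g_3^2$. Using $f'(e_k)^2(g_2-3e_k^2)=\Delta$, the sum of (5.7) is

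$$\sum_k\frac{4c_1f'(e_k)-192\,e_kQ(e_k)}{f'(e_k)^4}=\frac{324\,g_2g_3\,c_0-9\,(g_2^3+27g_3^2)\,c_1}{\Delta^2}. \tag{5.11}$$

For Wilson lines $\pm b$, eq. (3.8) reads $Q=16\Delta\,e^{2\pi iS}\,(\wp(b)-x)\,\theta_1(b)^2/\theta_1'(0)^2$. In terms of the Jacobi-Eisenstein series we obtain

$$N_{01}=-\frac{E_6\,E_{4,1}(b)+E_4\,E_{6,1}(b)}{\eta^{24}} . \tag{5.12}$$

This is the heterotic result of ref. [18] for instanton numbers $(12,12)$. At $b=0$ it reduces to the function $-2E_4E_6/\eta^{24}$ of ref. [17].

## 6. Concluding Remarks

The finite threshold of ref. [1] is the first term of a period integral, and the same integral supplies all of its instanton corrections. No cutoff appears in this description. The vector multiplets and antisymmetric hypermultiplets arise together from the elementary integral (3.7).

Equations (3.10) determine $F$ up to a function of $U$ alone. That function is perturbative, is known from ref. [3], and does not enter $\tau_{ij}$.

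The instanton series holds at weak coupling and generic Wilson lines. It is singular where $b_i=b_j$, because the D1-brane is a gauge instanton of the five-brane group. In particular, for $b=0$ and generic $a$ this group is asymptotically free, and the periods must be continued analytically into the strongly-coupled region.

Since we have used duality, eq. (5.8) is also a prediction for the D1-brane path integral in the orientifold. Computing that integral directly would test the duality in a vacuum with no perturbative heterotic description.

## Appendix

We check that (2.3) is the Batyrev mirror [11] of the threefold of ref. [10]. Eliminate $u'$ and $v'$, and divide the equation by $xy$. Its Newton polytope is spanned by $(xy)^{-1}$ times the monomials

$$y^2,\quad x^3,\quad 1,\quad u,\quad v,\quad \{u^{-1},v^{-1}\}\times\{1,\ x^8,\ y,\ x^6y\}. \tag{A.1}$$

The dual polytope consists of the weights $(w_x,w_y,w_u,w_v)$ for which every monomial in (A.1) has weight at least $-d$, where $d=1-w_x-w_y$. Define

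$$k=2w_x-w_y+1,\qquad l=w_y-w_x+1,\qquad \mu=-\min(0,\ 8w_x,\ w_y,\ 6w_x+w_y).$$

Then $2k+3l+d=6$, and the conditions read

$$k,l,d\ge0,\qquad \mu\le d-w_u\le2d,\qquad \mu\le d-w_v\le2d . \tag{A.2}$$

The polytope (A.2) projects onto the triangle in the $(w_x,w_y)$ plane with vertices $(1,0)$, $(0,1)$ and $(-1,-2)$. Joining the origin to these vertices and to $(0,-1)$ cuts it into four lattice triangles, on each of which $\mu$ is linear. The dual polytope thus has integral vertices, and the pair is reflexive.

Its lattice points are the monomials $X^kY^ls_1^{\,d-w_u}s_2^{\,d-w_v}$ of a Tate model over $P^1\times P^1$, with base coordinates $s_1,s_2$. For $d=1,2,3,4,6$ one has $\mu=0,1,8,8,16$, which are the orders of vanishing for $SU(16)$ [19]. There are no solutions with $d=3$ or $d=6$, so the threefold is

$$Y^2+A_{(2,2)}XY=X^3+s_1s_2\,A_{(3,3)}X^2+s_1^8s_2^8\,X, \tag{A.3}$$

where the subscripts give the bidegrees in $s_1,s_2$. This is the family of ref. [10], with the eight brane pairs of each type placed on an orientifold plane.

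Finally, the Newton polytope of (A.1) contains five lattice points that do not appear in (2.3), namely $x^2$, $x^4$, $y$, $xy$ and $x^2y$. The last three are removed by shifting $y$ by a quadratic polynomial in $x$. The resulting quartic is brought to Weierstrass form by a Möbius transformation of $x$, under which $y$ has degree two and $u,v$ have degree four. Both operations preserve the form of $P$ and $Q$. Equation (2.3) is therefore the generic member of the mirror family.
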